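\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\TRI}{\bigtriangleup}

\begin{document}

\title{A short proof that $2$-trees have unbounded edge-length ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bla\v{z}ej, Fiala, and Liotta proved that for every constant $r$ there is a
$2$-tree whose planar straight-line drawings all have two edges with lengths
in ratio at least $r$, and that the ratio can grow as $\Omega(\log n)$ for
$n$-vertex $2$-trees. We give a short proof of both statements. It rests on
cutting a triangle in two through a well-chosen corner and adding up the
perimeters of the pieces. No angles, areas, or case analysis are needed.
\end{abstract}

\section{Introduction}\label{se:intro}

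Uniformity of edge lengths is one of the classical criteria for the quality
of a straight-line drawing~\cite{DETT99}. Perfect uniformity is difficult to
achieve: it is NP-hard to recognize the graphs that have a planar drawing
with edges of unit length~\cite{CDR07,EW90}. A more flexible goal, considered
by Hoffmann et al.~\cite{HKKR14}, is to keep the longest edge within a small
factor of the shortest one. This factor is called the edge-length ratio.

Lazard, Lenhart, and Liotta~\cite{LLL19} showed that a ratio below $2$ is
attainable for all outerplanar graphs, and they asked whether some constant
suffices for $2$-trees. Bla\v{z}ej, Fiala, and Liotta~\cite{BFL20} showed that
none does, by proving an $\Omega(\log n)$ lower bound for $n$-vertex $2$-trees.
Their proof (we refer throughout to the conference version) has two phases.
The first halves the area of a triangle repeatedly, until the triangle is thin.
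The second finds inside it nested triangles of decreasing perimeter. That phase
relies on two trigonometric lemmas, followed by two lemmas that distinguish
six cases according to the positions of obtuse angles.

This paper gives a simpler proof of their theorem, logarithmic bound included.
We keep from~\cite{BFL20} the recursive construction of the graphs, the nesting
of triangles on a common edge, and the plan of making the perimeter decrease
every two levels; perimeters of nested triangles also underlie the linear
lower bound of Borrazzo and Frati for planar graphs~\cite{BF20}. The new part is
the reason for the decrease. In a triangle of perimeter at most $p$ with sides
of length at least $1$, at most one side is longer than $\frac{p-1}2$. This lets
us find a triangle whose two sides at a suitable corner are both within that
bound. A cut through this corner leaves two pieces of total perimeter at most
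$2p-1$, and we continue in the piece of smaller perimeter. The argument applies
to triangles of any shape, so it replaces both phases.

The logarithmic order is now known to be optimal. After upper bounds of
$O(n^{0.695})$ by Borrazzo and Frati~\cite{BF20} and $O(\sqrt n)$ by Bekos et
al.~\cite{Bekos26}, an $O(\log n)$ bound was recently obtained by Sabaei, Emami,
and Tousinejad~\cite{SET26}, who rely on~\cite{BFL20} for the matching lower
bound.

Section~\ref{se:preli} fixes the notation and recalls a few elementary facts,
Section~\ref{se:lower} contains the proof, and Section~\ref{se:open} closes with
two questions.

\section{Preliminaries}\label{se:preli}

By a \emph{drawing} we always mean a planar straight-line drawing, and we
identify vertices and edges with the points and segments that represent them.
The length of a segment $AB$ is $|AB|$. A triangle $\TRI ABC$ is a closed
region with three non-collinear corners $A,B,C$, and $P(T)$ is the perimeter of
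a triangle $T$. A \emph{triangle of the drawing} is one bounded by a $3$-cycle
of the graph.

\begin{definition}
For a planar graph $G$ with at least one edge, the \emph{edge-length ratio}
$\rho(G)$ is the infimum, over the drawings of $G$, of the maximum edge length
divided by the minimum edge length.
\end{definition}

A \emph{$2$-tree} is a graph built from a single edge by repeatedly choosing an
edge $e$ and joining a new vertex to both ends of $e$. As in~\cite{BF20}, the new
vertex is called an \emph{apex} of $e$. All $2$-trees are planar.

We use two standard facts on convex polygons: if one contains another, then the
inner one has no larger perimeter; and if two have disjoint interiors, then they
lie in opposite closed half-planes of some line.

We also use that \emph{two triangles $T\ne T'$ of a drawing are nested or have
disjoint interiors}. Indeed, their boundaries share nothing, a vertex, or an
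edge, so the rest of the boundary of $T$ is connected. If it lies in the
interior of $T'$, then $T\subseteq T'$. Otherwise the interior of $T'$ misses the
boundary of $T$, so it is contained in $T$ or disjoint from $T$.

\section{Edge-length ratio of $2$-trees}\label{se:lower}

This section is devoted to the following result of Bla\v{z}ej, Fiala, and
Liotta.

\begin{theorem}[\cite{BFL20}]\label{thm:main}
For every $r\ge 1$, some $2$-tree $G$ satisfies $\rho(G)\ge r$.
\end{theorem}

We associate a triangle with each edge and find inside it two non-overlapping
triangles at either end of the edge (Lemma~\ref{lem:two}). We then bound the
total perimeter of such a pair (Lemma~\ref{lem:cut}), and deduce that the
perimeter can be made to drop by $\frac12$ every two levels
(Lemma~\ref{lem:drop}).

The graphs are those of~\cite{BFL20}, grown from an edge instead of a triangle.
Let $H_0$ consist of a single edge $e_0$ of \emph{level} $0$. To get $H_{i+1}$
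from $H_i$, give five apexes to every edge of level $i$, and assign level $i+1$
to the new edges.

Fix a drawing of $H_k$, scaled so that its shortest edge has length $1$. Let
$e=UV$ be an edge of level less than $k$. Choose three of its five apexes that
lie on the same side of the line $UV$. The triangles they form with $e$ overlap
near the midpoint of $e$, and hence they are nested. We denote the outermost of
the three by $\Delta(e)$. The other two chosen apexes, say $X_1$ and $X_2$, lie in
the interior of $\Delta(e)$. We call $UX_1$, $UX_2$, $VX_1$, and $VX_2$ the
\emph{inner edges} of $e$; see Fig.~\ref{fig:cut}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (U) at (0,0);
\coordinate (V) at (8,0);
\coordinate (Y) at (4,4);
\coordinate (X1) at (4.2,0.9);
\coordinate (X2) at (4.2,2.4);
\coordinate (Z1) at (2.9,1.1);
\coordinate (Z2) at (3.3,2.65);
\coordinate (S) at (5.442,2.558);
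\filldraw[fill=gray!30] (U)--(X1)--(Z1)--cycle;
\filldraw[fill=gray!30] (U)--(X2)--(Z2)--cycle;
\draw[thick] (U)--(V)--(Y)--cycle;
\draw[thick,blue] (U)--(X1)--(V) (U)--(X2)--(V);
\draw[dashed,thick] (U)--(S);
\foreach \q in {U,V,Y,X1,X2,Z1,Z2} \fill (\q) circle (1.8pt);
\node[left] at (U) {$U$};
\node[right] at (V) {$V$};
\node[below] at (X1) {$X_1$};
\node[above] at (X2) {$X_2$};
\node[above right] at (S) {$S$};
\node[below] at (4,0) {$e$};
\end{tikzpicture}
\caption{The triangle $\Delta(e)$ with the inner edges of $e$ in blue. The
triangles $\Delta(UX_1)$ and $\Delta(UX_2)$ are shaded. The dashed segment is the
cut of Lemma~\ref{lem:cut} for $W=U$.}
\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:two}
Let $e$ be an edge of level at most $k-2$, and let $f_1,f_2$ be the two inner
edges of $e$ at one of its endpoints. Then $\Delta(f_1)$ and $\Delta(f_2)$ are
contained in $\Delta(e)$ and have disjoint interiors.
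\end{lemma}

\begin{proof}
Write $e=UV$ and $f_i=UX_i$. The third corner of $\Delta(f_i)$ is not a corner
of $\Delta(e)$, and it is adjacent to the interior point $X_i$ of $\Delta(e)$. By
planarity it lies in $\Delta(e)$, and so $\Delta(f_i)\subseteq\Delta(e)$.

The vertex $V$ is a corner of $\Delta(e)$ but not of
$\Delta(f_1)\subseteq\Delta(e)$, so it lies outside $\Delta(f_1)$. By planarity
the edge $VX_2$ avoids the boundary of $\Delta(f_1)$, so $X_2$ lies outside
$\Delta(f_1)$ too. Symmetrically, $X_1$ lies outside $\Delta(f_2)$. The two
triangles are therefore not nested, and their interiors are disjoint.
\qed
\end{proof}

The next lemma is purely geometric. It is a variant of the easy two-body case
of an inequality of Glazyrin and Mori\'c~\cite{GM14} and
Pinchasi~\cite{Pinchasi17} on the total perimeter of disjoint convex bodies.
The common corner allows us to use $\ell$ where that inequality has the diameter
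of $T$.

\begin{lemma}\label{lem:cut}
Let $W$ be a corner of a triangle $T$, and let both sides of $T$ at $W$ have
length at most $\ell$. If triangles $T_1,T_2\subseteq T$ have disjoint interiors
and both have $W$ as a corner, then
\[
P(T_1)+P(T_2)\le P(T)+2\ell .
\]
\end{lemma}

\begin{proof}
Take a line separating $T_1$ from $T_2$. It passes through their common point
$W$, so it cuts $T$ along a segment $WS$ into two triangles, one containing $T_1$
and the other $T_2$. The perimeters of these two pieces add up to $P(T)+2|WS|$.
Finally, $|WS|\le\ell$, because the disk of radius $\ell$ centered at $W$ contains
the corners of $T$, and hence all of $T$.
\qed
\end{proof}

It remains to reach a corner for which $\ell$ is small.

\begin{lemma}\label{lem:drop}
For every edge $e$ of level $i\le k-3$ there is an edge $g$ of level $i+2$ such
that $\Delta(g)\subseteq\Delta(e)$ and $P(\Delta(g))\le P(\Delta(e))-\frac12$.
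\end{lemma}

\begin{proof}
Put $p=P(\Delta(e))$, and call an edge \emph{short} if its length is at most
$\ell=\frac{p-1}2$. We first observe:
\begin{equation}\tag{$*$}\label{eq:short}
\text{\parbox{0.8\textwidth}{if a triangle of the drawing is contained in
$\Delta(e)$, then of any two of its sides at least one is short.}}
\end{equation}
Indeed, its perimeter is at most $p$ and its third side has length at least $1$.

Let $e=UV$. By \eqref{eq:short} for $\TRI UVX_1$, one of the inner edges $UX_1$
and $VX_1$ is short; call it $f$. By Lemma~\ref{lem:two} we have
$\Delta(f)\subseteq\Delta(e)$. So, by \eqref{eq:short} again, one of the two sides of
$\Delta(f)$ other than $f$ is short. Let $W$ be the endpoint that this side shares
with $f$. Then both sides of $\Delta(f)$ at $W$ are short.

Let $g_1,g_2$ be the inner edges of $f$ at $W$; they have level $i+2$. By
Lemma~\ref{lem:two}, the triangles $\Delta(g_1)$ and $\Delta(g_2)$ lie in
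$\Delta(f)$ and have disjoint interiors. Lemma~\ref{lem:cut} now gives
\[
P(\Delta(g_1))+P(\Delta(g_2))\le P(\Delta(f))+2\ell\le 2p-1,
\]
so one of $g_1,g_2$ can serve as $g$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $j\ge0$ be an integer, and take any drawing of $H_{2j+1}$, scaled so that its
shortest edge has length $1$. Starting from $e_0$, apply Lemma~\ref{lem:drop} $j$
times. The last triangle still has perimeter at least $3$, so
$P(\Delta(e_0))\ge 3+\frac j2$. Some side of $\Delta(e_0)$ has at least a third of
this length, whence
\begin{equation}\label{eq:bound}
\rho(H_{2j+1})\ge 1+\frac j6 .
\end{equation}
For $j\ge 6(r-1)$ this is at least $r$.
\qed
\end{proof}

The bound in terms of the number of vertices follows by counting.

\begin{corollary}\label{cor:log}
For every $n\ge10$, some $n$-vertex $2$-tree $G$ satisfies
$\rho(G)\ge\frac1{12}\log_{10}n$.
\end{corollary}

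\begin{proof}
For $k\ge1$ the graph $H_k$ has $2+5(1+10+\dots+10^{k-1})\le10^k$ vertices. Take
the largest $j$ with $10^{2j+1}\le n$, and add apexes to $H_{2j+1}$ until it has
$n$ vertices; this cannot decrease the edge-length ratio. Since
$2j+3>\log_{10}n$, the claim follows from~\eqref{eq:bound}.
\qed
\end{proof}

\begin{remark}\label{rem:constant}
The proof above spends about $12r$ levels to force ratio $r$, while
$4r+O(\log r)$ levels are used in~\cite{BFL20}. This affects only the constant
hidden in $\Omega(\log n)$, and their constant can be recovered by borrowing
their idea of halving areas, as follows.

Let $r\ge2$ and $s=\lceil3\log_2r\rceil$, and suppose that $H_k$, with
$k>4r+s+2$, is drawn with edge lengths in $[1,r]$. The area of $\Delta(e_0)$ is at
most $\frac{r^2}2$. Using Lemma~\ref{lem:two} $s$ times, always keeping the
triangle of smaller area, we reach an edge $e'$ of level $s$ for which
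$\Delta(e')$ has area at most $\frac1{2r}$. A triangle of the drawing contained in
$\Delta(e')$, with sides $1\le a\le b\le c$, has height at most $\frac1r$ over its
longest side, so $a+b\le c+\frac2r$. Its perimeter thus lies between
$2b+2-\frac2r$ and $2r+1$. Hence, within $\Delta(e')$, statement~\eqref{eq:short}
holds with $\ell=\frac p2-1+\frac1r$, and the proof of Lemma~\ref{lem:drop} yields
a drop of $1-\frac1r$. There are enough levels for $\lfloor2r\rfloor+1$ such drops.
They leave a triangle of perimeter less than $2r+1-2r(1-\frac1r)=3$, a
contradiction.
\end{remark}

\section{Conclusions and Open Problems}\label{se:open}

We have derived the logarithmic lower bound on the edge-length ratio of
$2$-trees from the nesting of triangles and a single cut. Two quantitative
questions remain.

\begin{enumerate}
\item The largest edge-length ratio of an $n$-vertex $2$-tree is at least
$(\frac14-o(1))\log_{10}n$, by~\cite{BFL20} or Remark~\ref{rem:constant}, and at most
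$4+5\lfloor\log_2(2n-3)\rfloor$, by~\cite{SET26}. What is the correct leading
constant?

\item Five apexes per edge are what we need to get two inner edges at each
endpoint. How does the edge-length ratio grow with the number of levels when
each edge receives only two, three, or four apexes?
\end{enumerate}

\begin{thebibliography}{11}

\bibitem{Bekos26}
Bekos, M.A., Da~Lozzo, G., Frati, F., Gupta, S., Kindermann, P., Liotta, G.,
Rutter, I., Tollis, I.G.: Weakly leveled planarity with bounded span.
Theor. Comput. Sci. \textbf{1069}, 115811 (2026)

\bibitem{BFL20}
Bla\v{z}ej, V., Fiala, J., Liotta, G.: On the edge-length ratio of $2$-trees.
In: Graph Drawing and Network Visualization (GD 2020). Springer (2020),
arXiv:1909.11152. Journal version: On edge-length ratios of partial $2$-trees.
Int. J. Comput. Geom. Appl. \textbf{31}(2--3), 141--162 (2021)

\bibitem{BF20}
Borrazzo, M., Frati, F.: On the planar edge-length ratio of planar graphs.
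J. Comput. Geom. \textbf{11}(1), 137--155 (2020)

\bibitem{CDR07}
Cabello, S., Demaine, E.D., Rote, G.: Planar embeddings of graphs with specified
edge lengths. J. Graph Algorithms Appl. \textbf{11}(1), 259--276 (2007)

\bibitem{DETT99}
Di~Battista, G., Eades, P., Tamassia, R., Tollis, I.G.: Graph Drawing:
Algorithms for the Visualization of Graphs. Prentice-Hall (1999)

\bibitem{EW90}
Eades, P., Wormald, N.C.: Fixed edge-length graph drawing is NP-hard.
Discrete Appl. Math. \textbf{28}(2), 111--134 (1990)

\bibitem{GM14}
Glazyrin, A., Mori\'c, F.: Upper bounds for the perimeter of plane convex bodies.
Acta Math. Hungar. \textbf{142}(2), 366--383 (2014)

\bibitem{HKKR14}
Hoffmann, M., van Kreveld, M., Kusters, V., Rote, G.: Quality ratios of measures
for graph drawing styles. In: Proc. 26th Canadian Conference on Computational
Geometry (2014)

\bibitem{LLL19}
Lazard, S., Lenhart, W.J., Liotta, G.: On the edge-length ratio of outerplanar
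graphs. Theor. Comput. Sci. \textbf{770}, 88--94 (2019)

\bibitem{Pinchasi17}
Pinchasi, R.: On the perimeter of $k$ pairwise disjoint convex bodies contained
in a convex set in the plane. Combinatorica \textbf{37}(1), 99--125 (2017)

\bibitem{SET26}
Sabaei, Z., Emami, F., Tousinejad, Y.: Logarithmic edge-length ratios for planar
drawings of $2$-trees. arXiv:2610.28030 (2026)

\end{thebibliography}

\end{document}
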